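\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Symmetrization and fractional problems with a gradient term]{Failure of Talenti's comparison principle for the fractional Laplacian with a gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effect of Schwarz symmetrization on the problem
\[
\left\{\begin{array}{rcll}
\Ds u&=&b\cdot\nabla u+f&\text{in }\Omega,\\
u&=&0&\text{in }\R^N\setminus\Omega,
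\end{array}\right.
\]
where $N\ge2$, $s\in(\frac12,1)$, $|b|\le\tau$ and $f\ge0$. If $s=1$, or if there is no drift, $u$ is less concentrated than the solution of the symmetrized problem. We prove that this is false for every $s\in(\frac12,1)$ and every $\tau>0$. In large balls the comparison can be completely reversed, and for $s<\frac34$ it fails in every ball. For the stationary Fokker--Planck equation we show that the decay predicted by radial symmetry is wrong by a power, and we find the optimal exponent when $2s\ge\frac N{N-1}$.
\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with comparison by symmetrization for the nonlocal Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\Ds u&=&b\cdot\nabla u+f&\text{in }\Omega,\\
u&=&0&\text{in }\R^N\setminus\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge2$, $f$ is bounded and nonnegative, and $b$ is a measurable vector field with $|b|\le\tau$. The operator is
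\[
\Ds u(x)=a_{N,s}\,\mathrm{P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\]
normalized so that its symbol is $|\xi|^{2s}$. We take $s\in(\frac12,1)$, the range in which the drift is a lower order term. As $b$ varies, the largest solution of \eqref{P} is the solution of
\begin{equation}\label{E}
\left\{\begin{array}{rcll}
\Ds u&=&\tau|\nabla u|+f&\text{in }\Omega,\\
u&=&0&\text{in }\R^N\setminus\Omega.
\end{array}\right.
\end{equation}
Let $f^\star$ be the radially decreasing rearrangement of $f$. Let $v$ solve \eqref{E} with datum $f^\star$ in the centered ball that has the same measure as $\Omega$.

In the local case $s=1$ one has $u^\star\le v$. This is the version with first order terms of Talenti's theorem \cite{T1}; see \cite{T2} and \cite{ALT}. It reduces sharp a priori estimates to a radial computation. Hamel, Nadirashvili and Russ \cite{HNR} obtained the corresponding isoperimetric inequalities for principal eigenvalues.

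For $s<1$ and $\tau=0$ the pointwise inequality is false in general \cite{FV}. Its place is taken by the comparison of mass concentrations,
\begin{equation}\label{conc}
\int_{B_r}u^\star\,dx\le\int_{B_r}v^\star\,dx\qquad\text{for all }r>0,
\end{equation}
which implies $\|u\|_p\le\|v\|_p$ for $1\le p\le\infty$. Results of this type have been proved by the extension method \cite{DV,VV,SVV}, by probabilistic arguments \cite{BM}, and directly from Riesz's rearrangement inequality by Ferone and Volzone \cite{FV}. These works do not cover first order terms. To our knowledge it has remained open whether \eqref{conc} holds when $s<1$ and $\tau>0$.

We show that it does not, for any $N\ge2$, $s\in(\frac12,1)$ and $\tau>0$. In our examples $\Omega$ is already a ball, so only the datum is rearranged. More precisely, we prove the following.
\begin{enumerate}
\item There is a smooth $f\ge0$ such that, in every sufficiently large ball, the strict reverse of \eqref{conc} holds for all $r>0$ (Theorem \ref{main1}). The Faber--Krahn inequality with a drift and a weight also fails (Corollary \ref{eigen}).
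\item If $s<\frac34$, then even $\|u\|_1\le\|v\|_1$ fails in every ball, however small $\tau$ is (Theorem \ref{main2}).
\item A probability solution of $\Ds\mu+\operatorname{div}(b\mu)=0$ in $\R^N$ leaves mass at least $cm^{-(2s-1)/N}$ outside any ball of large measure $m$. For a suitable drift, the mass outside a suitable set of measure $m$ is at most $m^{-\kappa_*+o(1)}$, where
\begin{equation}\label{kappa}
\kappa_*=\min\Big\{\frac{2s}N,\,2s-1\Big\}>\frac{2s-1}N .
\end{equation}
The exponent $\kappa_*$ is optimal if $2s\ge\frac N{N-1}$ (Theorem \ref{main3}).
\end{enumerate}

The difference with the local case comes from the long jumps of the underlying stable process. After such a jump, a bounded drift needs a long time to bring the particle back. If $N\ge2$, most of the return trip can be made inside a branched set of small volume. It then pays to move part of $f$ away from the center and onto that set.

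We turn this idea into a barrier, defined as the minimum of many translated powers. Their centers lie on dyadic trees like those used in branched transport, see \cite{X}. The result for $s<\frac34$ has a different proof, which uses an oscillating datum and the Green function estimates of Bogdan and Jakubowski \cite{BJ2}.

Section \ref{s2} collects what we need about problems \eqref{P} and \eqref{E}. The barrier is built in Section \ref{s3} and applied to large balls in Section \ref{s4}. Section \ref{s5} treats the case $s<\frac34$, and Section \ref{s6} the Fokker--Planck equation. We end with the questions that we leave open.

\section{Preliminaries and auxiliary results.}\label{s2}

From now on $N\ge2$, $s\in(\frac12,1)$ and $\tau>0$ are fixed, $\Omega$ is a ball centered at the origin, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We write $G$ for the Green function of $\Ds$ in $\Omega$, and $Gg=\int_\Omega G(\cdot,y)g(y)\,dy$. By \cite{K}, \cite{CS} and \cite{BKN},
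\begin{equation}\label{green}
\begin{gathered}
G(x,y)\le C\min\Big\{\frac1{|x-y|^{N-2s}},\frac{d(x)^sd(y)^s}{|x-y|^N}\Big\},\\
|\nabla_xG(x,y)|\le\frac{C\,G(x,y)}{\min\{|x-y|,d(x)\}} .
\end{gathered}
\end{equation}

We use the standard interior estimates, see \cite{RS}. Suppose that $w$ is bounded and $\Ds w=g$ in an open set. If $g$ is locally bounded, then $w\in C^{1,\beta}_{loc}$ for $\beta<2s-1$. If $g$ is locally H\"older continuous, then $w\in C^{2s+\e}_{loc}$ for some $\e>0$, and the equation holds pointwise.

The following consequence of the definition of $\Ds$ will be used several times.
\begin{itemize}
\item[(M)] Suppose that $|w|\le C(1+|x|^\gamma)$ with $\gamma<2s$, that $w$ is $C^{2s+\e}$ near $y$, and that $w$ has a global maximum at $y$. Then $\nabla w(y)=0$ and $\Ds w(y)\ge0$. The inequality is strict unless $w$ is constant almost everywhere.
\end{itemize}

\subsection{The extremal problem}
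Let $X$ be the Banach space of functions $u\in C(\R^N)\cap C^1(\Omega)$ that vanish outside $\Omega$ and satisfy $\|u\|_X=\sup_\Omega d^{1/2}|\nabla u|<\infty$. By a solution of \eqref{E} we mean a function $u\in X$ with $u=G(\tau|\nabla u|+f)$. To find it we combine weighted gradient bounds derived from \eqref{green} with a fixed point argument, as Abdellaoui and Peral do in \cite{AP}.

\begin{Lemma}\label{weight}
If $|g|\le d^{-1/2}$, then $|Gg|\le Cd^s$ and
\[
\int_\Omega|\nabla_xG(x,y)||g(y)|\,dy\le Cd(x)^{s-1}.
\]
The functions $Gg$ with $|g|\le d^{-1/2}$ form a relatively compact subset of $X$.
\end{Lemma}

\begin{proof}
By \eqref{green}, the region $|x-y|<d(x)/2$ contributes at most $Cd(x)^{2s-1/2}$ to the first integral and $Cd(x)^{2s-3/2}$ to the second. In the remaining region $d(y)\le3|x-y|$, and therefore
\[
\big(G(x,y)+d(x)|\nabla_xG(x,y)|\big)d(y)^{-1/2}\le Cd(x)^s|x-y|^{s-\frac12-N}.
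\]
Both estimates follow because $s>\frac12$. In particular $d^{1/2}|\nabla Gg|\le Cd^{s-1/2}$ is uniformly small near $\partial\Omega$. Together with the interior $C^{1,\beta}$ estimate, this gives the compactness.
\end{proof}

\begin{Proposition}\label{exist}
For every $f\in L^\infty(\Omega)$, problem \eqref{E} has a unique solution $U_f$, and $\|U_f\|_X\le C\|f\|_\infty$. The map $f\mapsto U_f$ is continuous from $L^\infty(\Omega)$ to $X$. If $f$ is radial, so is $U_f$. If $f$ is Lipschitz, then $U_f\in C^{2s+\e}_{loc}(\Omega)$ for some $\e>0$.
\end{Proposition}

\begin{proof}
If $u_1,u_2$ are solutions and $w=u_1-u_2$, then $\Ds w=\tau(|\nabla u_1|-|\nabla u_2|)$. The right hand side is locally H\"older continuous and vanishes at the critical points of $w$. By (M), $w$ has neither a positive maximum nor a negative minimum. This proves uniqueness, also when $\tau$ is replaced by $t\tau$ with $t\in[0,1]$.

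The map $u\mapsto G(\tau|\nabla u|+f)$ is continuous and compact on $X$ by Lemma \ref{weight}. We claim that $\|u\|_X\le C\|f\|_\infty$ whenever $u=tG(\tau|\nabla u|+f)$ with $t\in[0,1]$. Otherwise, by homogeneity, there are such triples $(u_n,t_n,f_n)$ with $\|u_n\|_X=1$ and $\|f_n\|_\infty\to0$. A subsequence converges in $X$ to a nonzero solution of $u=G(t\tau|\nabla u|)$, which contradicts uniqueness.

Existence now follows from the Leray--Schauder theorem. The remaining statements follow from uniqueness, compactness and the interior estimates.
\end{proof}

\subsection{The linear problem}
We need the following result of Bogdan and Jakubowski \cite{BJ2}.

\begin{Theorem}\label{BJ}
Let $b$ be a bounded measurable vector field. The Green function $G_b$ of $\Ds-b\cdot\nabla$ in $\Omega$ satisfies $C^{-1}G\le G_b\le CG$ and
\[
G_b(x,y)=G(x,y)+\int_\Omega G_b(x,z)\,b(z)\cdot\nabla_zG(z,y)\,dz .
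\]
\end{Theorem}

The solution of \eqref{P} is $G_bf$. By Theorem \ref{BJ}, Lemma \ref{weight} and Fubini's theorem,
\begin{equation}\label{rep}
w=G_b(g-b\cdot\nabla w)\qquad\text{if }w=Gg\text{ and }|g|\le Cd^{-1/2}.
\end{equation}
In particular,
\begin{equation}\label{rep2}
U_f=G_bf+G_b\big(\tau|\nabla U_f|-b\cdot\nabla U_f\big).
\end{equation}
Hence $G_bf\le U_f$ whenever $|b|\le\tau$. Equality holds for $b=\tau\nabla U_f/|\nabla U_f|$, where we set $b=0$ at the critical points of $U_f$. Thus $U_f$ solves a problem of the form \eqref{P}, and $U_{f^\star}$ dominates the solution of the symmetrized linear problem for every admissible drift. It is therefore enough to compare $U_f$ with $U_{f^\star}$.

\section{Construction of a branched barrier.}\label{s3}

The purpose of this section is to prove the following result, where $\kappa_*$ is given by \eqref{kappa}.

\begin{Proposition}\label{barrier}
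Let $0<\kappa<\kappa_*$. There is $\gamma\in(1,2s)$ such that the following holds for all large $m$. There exist $f\in C_0^\infty(\R^N)$ with $0\le f\le1$ and $|\supp f|\le m$, and finitely many smooth nonnegative functions $\phi_\nu$ of growth $O(|x|^\gamma)$, whose minimum $\phi$ has these properties:
\begin{enumerate}
\item If $\phi_\nu(y)=\phi(y)$, then
\begin{equation}\label{bar}
\Ds\phi_\nu(y)+\tau|\nabla\phi_\nu(y)|\ge1-f(y)-m^{-\kappa}.
\end{equation}
\item Outside a bounded set, $\phi(y)$ is a positive multiple of $|y|^\gamma$.
\end{enumerate}
\end{Proposition}

Fix $\gamma\in(1,2s)$ with $\kappa<\min\{\gamma/N,\gamma-1\}$. Fix also a smooth function $\Psi$ with $\Psi(z)=|z|^\gamma$ for $|z|\ge1$ and $0\le\Psi\le1$ in $B_1$. The construction depends on a small parameter $\eta>0$. We put
\[
H=3\eta^{-1/(\gamma-1)},\qquad M=C_0\log H,
\]
where $C_0=C_0(N)\ge1$ is chosen in Lemma \ref{tree}. The notation $A\lessapprox B$ means that $A\le C(\log H)^CB$ with $C=C(N,\gamma)$.

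\subsection{Networks}

\begin{Definition}
A \emph{node} is a triple $\nu=(x,w,a)$, with position $x\in\R^N$, weight $w\in[\eta,1]$ and height $a\ge0$. Its profile is
\[
\phi_\nu(y)=a+w\Psi(y-x).
\]
The node $\nu$ \emph{drains into} $\nu'=(x',w',a')$ if $|x-x'|\le1$, $w'\le w$ and $a\ge a'+4w$.

A \emph{network} is a finite family of nodes, one of which is called the root, such that every other node drains into some node of the family. We write $\phi=\min_\nu\phi_\nu$. A node is \emph{active} at $y$ if $\phi_\nu(y)=\phi(y)$. It is \emph{slow} at $y$ if it is active at $y$ and $w|y-x|^{\gamma-1}\le1$. The \emph{slow set} of a collection of nodes is the compact set of points at which at least one of them is slow.
\end{Definition}

If $\nu$ drains into $\nu'$ and $|y-x|\le1$, then $\phi_{\nu'}(y)\le a'+2^\gamma w'<a\le\phi_\nu(y)$. Therefore
\begin{equation}\label{core}
\text{a node other than the root is active only where }|y-x|>1.
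\end{equation}
In particular, such a node is never slow if its weight is $1$.

We may attach to any node of a network a second network rooted at that node. The union is again a network. A node that is active in the union is also active in each of the two networks that contains it. So upper bounds for $\phi$ and for slow sets remain valid when more networks are attached.

Given a node $(x,w,a)$, a point $x'\ne x$ and a weight $w'\in[w,1]$, the \emph{channel} of weight $w'$ from that node to $x'$ consists of the nodes
\[
\Big(x+\frac in(x'-x),\ w',\ a+4iw'\Big),\qquad i=1,\dots,n,\quad n=\lceil|x-x'|\rceil .
\]
Each of them drains into the preceding one.

Finally, given a node $\nu_0=(x_0,w_0,a_0)$ and $0<h\le H$, we define
\[
D=\frac{w_0h^\gamma}{10M}.
\]
We call the pair $(\nu_0,h)$ \emph{admissible} if $D\ge1$ and $4w_0\le D/h\le1$.

\begin{Lemma}\label{tree}
Let $(\nu_0,h)$ be admissible and let $\ell_k=2^{-k}h$. There is a network rooted at $\nu_0$ and made of at most $C\log H$ generations of channels, with the following properties.
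\begin{enumerate}
\item Generation $k$ consists of $2^{kN}$ channels of weight $\min\{1,D/\ell_k\}$, each with at most $C\ell_k$ nodes.
\item In $B_h(x_0)$ we have
\begin{equation}\label{under}
\phi\le a_0+\tfrac1{10}w_0h^\gamma .
\end{equation}
\item If a node $(x,w,a)$ other than the root is active at $y$, then $|y-x_0|\le2\sqrt Nh$ and $w|y-x|^\gamma\le CMD$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Subdivide dyadically the cube with center $x_0$ and half side $h\ge1$. The cubes of generation $k$ have half side $\ell_k$. We stop at the first $K$ with $\sqrt N\ell_K\le1$. For $k=1,\dots,K$, join the last node placed at the center of each cube of generation $k-1$ to the centers of its children, by channels of weight $\min\{1,D/\ell_k\}$. These weights are nondecreasing in $k$ and at least $4w_0$. We obtain a network that satisfies (1).

Along each channel the height increases by at most $CD$. Every point of the cube is within distance $1$ of a node of the last generation. Hence $\phi\le a_0+CKD+1\le a_0+MD$ in the cube, provided $C_0$ is large. This is \eqref{under}.

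Let $(x,w,a)$ be active at $y$ and different from the root. By \eqref{core}, and by comparison with the profile of the root,
\[
4w_0|y-x|^\gamma\le w|y-x|^\gamma\le w_0\big(|y-x|+\sqrt Nh\big)^\gamma .
\]
Since $4^{1/\gamma}\ge2$, it follows that $|y-x|\le\sqrt Nh$. This gives both assertions in (3).
\end{proof}

\subsection{An iteration argument}
For $\beta\in[0,1]$ we consider the following statement.
\begin{itemize}
\item[$(P_\beta)$] For every admissible pair $(\nu_0,h)$ there is a network rooted at $\nu_0$ that satisfies \eqref{under}, and in which the nodes other than the root have a slow set of measure $\lessapprox h^ND^{-\beta(N-1)}$.
\end{itemize}
Lemma \ref{tree} gives $(P_0)$. We improve the exponent by surrounding each channel with smaller networks.

\begin{Lemma}\label{refine}
Assume $(P_\beta)$. In a given network consider a channel $\nu_1,\dots,\nu_n$ of weight $w$, or a single node of weight $w$, in which case $n=1$. Let $T\le w^{-1/(\gamma-1)}$, and suppose that each $\nu_i$ is slow only within distance $T$ of its position. Then we can attach networks to these nodes in such a way that the slow set of the $\nu_i$ and of all the new nodes has measure
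\begin{equation}\label{ref}
\lessapprox\ \sup_{0<t\le T}\ (n+t)\Big(\frac t{\max\{1,wt^\gamma\}^\beta}\Big)^{N-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $t_0=(40M)^{1/(\gamma-1)}w^{-1/\gamma}$, and let $t$ run over the numbers $2^jt_0\le T$, $j\ge0$. There are at most $C\log H$ of them. Each one satisfies
\[
wt^\gamma\ge10M,\qquad t^{\gamma-1}\ge40M,\qquad wt^{\gamma-1}\le1,\qquad 3t\le H,
\]
so every pair $(\nu_i,3t)$ is admissible. For each $t$ we mark the nodes $\nu_1,\nu_{1+\lfloor t\rfloor},\nu_{1+2\lfloor t\rfloor},\dots$, and attach to each marked node the network given by $(P_\beta)$ with $h=3t$. The nodes added for this value of $t$ have a slow set of measure
\[
\lessapprox\Big(1+\frac nt\Big)t^N(wt^\gamma)^{-\beta(N-1)} .
\]
The sum over $t$ is bounded by \eqref{ref}.

Now let $\nu_i=(x_i,w,a_i)$ and $t\le|y-x_i|\le2t$. There is a marked node at distance less than $t$ from $x_i$, with height at most $a_i$. By \eqref{under} and $3^\gamma<10$,
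\[
\phi(y)\le a_i+\tfrac1{10}w(3t)^\gamma<a_i+wt^\gamma\le\phi_{\nu_i}(y).
\]
So $\nu_i$ is no longer active at $y$. The slow set of the $\nu_i$ therefore lies within distance $\min\{t_0,T\}$ of a segment of length at most $n$. Its measure is $\lessapprox(n+t)t^{N-1}$ with $t=\min\{w^{-1/\gamma},T\}$, which is also bounded by \eqref{ref}.
\end{proof}

\begin{Lemma}\label{iterate}
Statement $(P_1)$ holds.
\end{Lemma}

\begin{proof}
We show that $(P_\beta)$ implies $(P_{\beta'})$ with $\beta'=\min\{1,\beta+\gamma-1\}$. The lemma then follows after a number of steps that depends only on $\gamma$.

Start from the network of Lemma \ref{tree}. Its channels of weight $1$ have an empty slow set. Consider a channel of generation $k$ with weight $w=D/\ell<1$, where $\ell=\ell_k$. By Lemma \ref{tree}(3) we can apply Lemma \ref{refine} to it with
\[
T=\min\big\{w^{-1/(\gamma-1)},(CM\ell)^{1/\gamma}\big\}.
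\]
For $0<t\le T$ put $z=wt^\gamma$. Then $z\le t$, $z\lessapprox D$ and $n+t\lessapprox\ell$. Moreover,
\[
\frac t\ell=\frac{wt}D=\frac{z\,t^{1-\gamma}}D\le\frac{z^{2-\gamma}}D .
\]
Hence the expression under the supremum in \eqref{ref} is
\[
\lessapprox\ell^N\Big(\frac{z^{2-\gamma}}{D\max\{1,z\}^\beta}\Big)^{N-1}
\lessapprox\ell^N\big(D^{(2-\gamma-\beta)_+-1}\big)^{N-1}=\ell^ND^{-\beta'(N-1)} .
\]
There are $(h/\ell)^N$ channels in this generation, and at most $C\log H$ generations. Summing over all channels we obtain $(P_{\beta'})$.
\end{proof}

In the networks just constructed, every node other than the root has weight at least $4w_0$. This holds in Lemma \ref{tree} and is preserved at each step.

\subsection{Proof of Proposition \ref{barrier}}
The second differences of $\Psi$ with increment $z$ are bounded by $C\min\{|z|^2,|z|^\gamma\}$. Since $\gamma<2s$, there is $A\ge1$ such that $|\Ds\Psi|\le A$ in $\R^N$. Assume first that $\tau=1+A$. Then
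\begin{equation}\label{psi}
\Ds\Psi(z)+\tau|\nabla\Psi(z)|\ge
\begin{cases}|z|^{\gamma-1}&\text{if }|z|\ge1,\\-A&\text{if }|z|<1.\end{cases}
\end{equation}

Take $\eta=m^{-\kappa}/A$. Apply Lemma \ref{refine}, with $\beta=1$ and $T=\eta^{-1/(\gamma-1)}$, to the network formed by the single node $(0,\eta,0)$. The slow set $F$ of the whole resulting network satisfies
\[
|F|\lessapprox\sup_{0<t\le T}\frac{(1+t)t^{N-1}}{\max\{1,\eta t^\gamma\}^{N-1}}
\le C\big(\eta^{-N/\gamma}+\eta^{-1/(\gamma-1)}\big).
\]
Indeed, the quotient increases up to $t=\eta^{-1/\gamma}$, and from there to $T$ it is comparable to a power of $t$. By the choice of $\gamma$, $|F|=o(m)$ as $m\to\infty$. Since $F$ is compact, there is $f\in C_0^\infty(\R^N)$ with $\one_F\le f\le1$ and $|\supp f|\le|F|+1$.

Let $\nu=(x,w,a)$ be active at $y$. If $|y-x|\ge1$, then by \eqref{psi} the left hand side of \eqref{bar} is at least $w|y-x|^{\gamma-1}$. This number is positive, and it exceeds $1$ if $y\notin F$. If $|y-x|<1$, then $\nu$ is the root by \eqref{core}, and $y\in F$. In this case the left hand side is at least $-A\eta=1-f(y)-m^{-\kappa}$. This proves (1). Property (2) holds because all the other nodes have weight at least $4\eta$.

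Finally, the change $\phi_\nu\mapsto\lambda^{-2s}\phi_\nu(\lambda\,\cdot)$, $f\mapsto f(\lambda\,\cdot)$ replaces $\tau$ by $\lambda^{2s-1}\tau$ in \eqref{bar}. It multiplies $|\supp f|=o(m)$ by a constant, so the result holds for every $\tau>0$. \qed

\section{The case of large balls: reversal of the comparison.}\label{s4}

\subsection{A radial supersolution}
Let
\[
k_R=a_{N,s}\int_{|y|>R}\frac{dy}{|y|^{N+2s}}=k_1R^{-2s}.
\]
As the kernel is radially decreasing, $\Ds\one_{B_R}\ge k_R$ in $B_R$.

\begin{Lemma}\label{cut}
There is $c_0=c_0(N,s,\tau)\in(0,\frac12]$ such that, for every $r\ge1$, some nonnegative $\chi_r\in C_0^\infty(B_{2r})$ satisfies
\[
\Ds\chi_r-\tau|\nabla\chi_r|\ge
\begin{cases}c_0r^{1-2s}&\text{in }B_r,\\-\frac12&\text{in }\R^N\setminus B_r.\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $\chi\in C_0^\infty(B_2)$ with $\one_{B_1}\le\chi\le1$. Then $\Ds\chi\ge c>0$ in $B_1$. The function $\chi_r(x)=c'r\chi(x/r)$ has the required properties if $c'>0$ is small.
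\end{proof}

\subsection{The main result}

\begin{Theorem}\label{main1}
Let $N\ge2$, $s\in(\frac12,1)$, $\tau>0$ and $\frac{2s-1}N<\kappa<\kappa_*$. For every large $m$ there is $f\in C_0^\infty(\R^N)$, with $0\le f\le1$ and $|\supp f|\le m$, such that the solutions $u_R$ and $v_R$ of \eqref{E} in $B_R$ with data $f$ and $f^\star$ satisfy
\begin{align}
\limsup_{R\to\infty}\,k_R\sup_{B_R}v_R&\le1-cm^{-\frac{2s-1}N},\label{up}\\
\liminf_{R\to\infty}\,k_R\inf_{B_{\theta R}}u_R&\ge1-m^{-\kappa}\qquad\text{for every }\theta\in(0,1).\label{low}
\end{align}
Here $c=c(N,s,\tau)>0$. Consequently, for every large $R$,
\begin{equation}\label{rev}
\int_{B_r}u_R^\star\,dx>\int_{B_r}v_R^\star\,dx\qquad\text{for all }r>0,
\end{equation}
and $\|u_R\|_p>\|v_R\|_p$ for all $1\le p\le\infty$.
\end{Theorem}

\begin{proof}
Take $f$ and $\phi$ from Proposition \ref{barrier}. Both $f$ and $f^\star$ are Lipschitz, so $u_R$ and $v_R$ satisfy their equations pointwise.

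\textsc{First step: proof of \eqref{up}.} Let $|B_r|=m$, so that $f^\star\le\one_{B_r}$. For $R>2r$ put
\[
\bar v=\frac{1-c_0r^{1-2s}}{k_R}\one_{B_R}+\chi_r .
\]
By Lemma \ref{cut}, $\Ds\bar v-\tau|\nabla\bar v|\ge\one_{B_r}\ge f^\star$ in $B_R$. The function $v_R-\bar v$ vanishes outside $B_R$, and it is negative at the points of $B_R$ close to the boundary. If its supremum were positive, it would be attained in $B_R$, in contradiction with (M). Thus $v_R\le\bar v$, and \eqref{up} follows.

\textsc{Second step: proof of \eqref{low}.} Fix $\theta\in(0,1)$ and $\e\in(0,1)$. There are $\delta>0$ and a smooth, radial, nonincreasing function $\zeta$, constant near the origin and near infinity, such that
\begin{gather*}
\zeta\ge1-\e\ \text{ in }B_\theta,\qquad \zeta\le0\ \text{ outside }B_1,\\
\Ds\zeta\le(1+\e)k_1\ \text{ in }B_\delta,\qquad\nabla\zeta\ne0\ \text{ for }\delta\le|x|\le1 .
\end{gather*}
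To see this, take $\delta$ small and a smooth radial nonincreasing $\zeta_0$ with $\one_{B_{1-\delta}}\le\zeta_0\le\one_{B_1}$. It satisfies $\Ds\zeta_0\le k_{1-2\delta}$ in $B_\delta$. Then subtract a small multiple of a smooth radial nondecreasing function that vanishes in $B_{\delta/2}$, is constant outside $B_2$, and has positive radial derivative on $[\delta,1]$.

Since $2s>1$, for all large $R$ we have
\begin{equation}\label{zeta}
\Ds\zeta-\tau R^{2s-1}|\nabla\zeta|\le(1+\e)k_1\qquad\text{in }B_1 .
\end{equation}
Put
\[
Z(x)=\frac{1-m^{-\kappa}}{(1+\e)k_R}\,\zeta\Big(\frac xR\Big).
\]
Then \eqref{zeta} says that $\Ds Z-\tau|\nabla Z|\le1-m^{-\kappa}$ in $B_R$.

We claim that $Z-\phi\le u_R$ for large $R$. This is clear outside $B_R$. If the claim is false, $Z-\phi-u_R$ has a positive maximum at some $y\in B_R$. Choose $\nu$ with $\phi_\nu(y)=\phi(y)$. Then $Z-\phi_\nu-u_R$ also has a global maximum at $y$, and it is not constant. By (M),
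\begin{equation}\label{touch}
\Ds(Z-\phi_\nu)(y)-\tau|\nabla(Z-\phi_\nu)(y)|>f(y).
\end{equation}
If $R$ is large, $\nabla Z$ vanishes on a neighborhood of the bounded set in Proposition \ref{barrier}(2). If $y$ lies outside that neighborhood, then $\nabla\phi_\nu(y)=\nabla\phi(y)$, and both $\nabla Z(y)$ and $-\nabla\phi_\nu(y)$ are nonnegative multiples of $-y$. In either case
\[
|\nabla(Z-\phi_\nu)(y)|=|\nabla Z(y)|+|\nabla\phi_\nu(y)| .
\]
By \eqref{bar}, the left hand side of \eqref{touch} is therefore at most
\[
(1-m^{-\kappa})-(1-f(y)-m^{-\kappa})=f(y).
\]
This contradiction proves the claim.

Since $\gamma<2s$, we have $k_R\sup_{B_R}\phi\to0$ as $R\to\infty$. So the lower limit in \eqref{low} is at least $(1-m^{-\kappa})\frac{1-\e}{1+\e}$, and we let $\e\to0$.

\textsc{Third step: conclusion.} As $\kappa>\frac{2s-1}N$, for large $m$ there is $q>1$ with
\[
1-m^{-\kappa}>q\big(1-cm^{-\frac{2s-1}N}\big).
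\]
Choose $\theta<1$ with $q\theta^N>1$. For large $R$,
\begin{equation}\label{ratio}
u_R\ge q\,\|v_R\|_\infty>0\qquad\text{in }B_{\theta R}.
\end{equation}
This implies \eqref{rev} and the inequalities between the norms.
\end{proof}

\subsection{An application to principal eigenvalues}
For a bounded weight $g\ge0$, let $\lambda_1(b,g)$ be the principal Dirichlet eigenvalue of
\[
\Ds w-b\cdot\nabla w=\lambda gw\qquad\text{in }B_R .
\]
It is the reciprocal of the spectral radius of the operator $w\mapsto G_b(gw)$ on $L^\infty(B_R)$.

\begin{Corollary}\label{eigen}
Let $f$ be as in Theorem \ref{main1}. For every large $R$ there is a drift $b$ with $|b|\le\tau$ such that
\[
\lambda_1(b,f)<\inf_{|b'|\le\tau}\lambda_1(b',f^\star).
\]
\end{Corollary}

\begin{proof}
Choose $b$ with $u_R=G_bf$. For large $R$ we have $\supp f\subset B_{\theta R}$, and \eqref{ratio} gives $G_b(fu_R)\ge q\|v_R\|_\infty u_R$. Iterating this inequality we find $\lambda_1(b,f)^{-1}\ge q\|v_R\|_\infty$. On the other hand, $\lambda_1(b',f^\star)^{-1}\le\|G_{b'}f^\star\|_\infty\le\|v_R\|_\infty$.
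\end{proof}

\section{The case $s<\frac34$: arbitrary balls and small drifts.}\label{s5}

By scaling, Theorem \ref{main1} applies when $\tau R^{2s-1}$ is large. If $s<\frac34$, inequality \eqref{conc} fails without any such condition.

\begin{Theorem}\label{main2}
Let $N\ge2$, $\frac12<s<\frac34$ and $\tau>0$, and let $\Omega$ be any ball centered at the origin. There is a positive function $f$ on $\Omega$, taking only two values, such that
\[
\int_\Omega U_f\,dx>\int_\Omega U_{f^\star}\,dx .
\]
\end{Theorem}

\begin{proof}
The solution $U_1$ with datum $1$ is radial and nonconstant. So $\nabla U_1\ne0$ on the closure of an open annulus $\mathcal A\Subset\Omega\setminus\{0\}$. Let $\partial B_r\subset\mathcal A$. By Proposition \ref{exist} we can fix $\delta>0$ such that $v=U_{1+\delta\one_{B_r}}$ has no critical points in $\mathcal A$.

Let $\vartheta$ be the polar angle in the plane $(x_1,x_2)$, so that $\partial_\vartheta=x_1\partial_2-x_2\partial_1$. For large integers $k$ we set
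\[
E_k=\big\{|x|^N<r^N+k^{-1}\cos k\vartheta\big\},\qquad f_k=1+\delta\one_{E_k},\qquad u_k=U_{f_k}.
\]
Then $|E_k|=|B_r|$, and hence $U_{f_k^\star}=v$. The functions $u_k$ are bounded in $X$, in $W^{1,1}(\R^N)$ and in $C^{1,\beta}_{loc}(\Omega)$, for some $\beta>0$. Fix a ball $K$ with $\mathcal A\Subset K\Subset\Omega$. The constants below do not depend on $k$.

\textsc{First step.} We prove that
\begin{equation}\label{gain}
\int_\Omega(u_k-v)\,dx\ge c\int_K|\partial_\vartheta u_k|^2dx-Ck^{-2}.
\end{equation}
Let $b=\tau\nabla v/|\nabla v|$, with $b=0$ where $\nabla v=0$, and let $\sigma(y)=\int_\Omega G_b(x,y)\,dx$. By Theorem \ref{BJ}, $\sigma$ is bounded and $\sigma\ge c>0$ in $K$. It is radial because $b$ commutes with rotations. Integrating \eqref{rep} with $w\in C_0^\infty(\Omega)$, we see that
\[
\Ds\sigma+\operatorname{div}(b\sigma)=1\qquad\text{in }\mathcal D'(\Omega).
\]
In $\mathcal A$ we have $b=\pm\tau x/|x|$ with a fixed sign. Thus $\sigma\in H^t_{loc}(\mathcal A)$ implies $\sigma\in H^{t+2s-1}_{loc}(\mathcal A)$, and $\sigma$ is smooth in $\mathcal A$.

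Formula \eqref{rep2}, applied to $u_k$ and to $v$ with this same drift, gives
\[
\int_\Omega(u_k-v)\,dx=\delta\int_\Omega\sigma(\one_{E_k}-\one_{B_r})\,dx+\int_\Omega\sigma\big(\tau|\nabla u_k|-b\cdot\nabla u_k\big)dx .
\]
Since $|E_k|=|B_r|$, in the first integral on the right we can subtract from $\sigma$ its value on $\partial B_r$. The integrand is then $O(k^{-1})$ on a set of measure $O(k^{-1})$. The second integrand is nonnegative. As $b$ is parallel to $x$,
\[
\tau|\nabla u_k|-b\cdot\nabla u_k\ge\tau\Big(|\nabla u_k|-\Big|\frac x{|x|}\cdot\nabla u_k\Big|\Big)
\ge\frac{\tau|\partial_\vartheta u_k|^2}{2|x|^2|\nabla u_k|}
\]
wherever $x\ne0$ and $\nabla u_k\ne0$. The gradients $\nabla u_k$ are uniformly bounded in $K$, so \eqref{gain} follows.

\textsc{Second step.} We prove that
\begin{equation}\label{osc}
\|\partial_\vartheta u_k\|_{L^2(K)}\ge ck^{\frac12-2s}.
\end{equation}
Let $\xi\in C_0^\infty(-\frac12,\frac12)$ and $\omega\in C^\infty(\mathbb S^{N-1})$ be nonnegative and not identically zero. We take $\omega$ independent of $\vartheta$ and supported away from $\{x_1=x_2=0\}$. Define
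\[
\psi_k(x)=k^{-1}\sin(k\vartheta)\ \xi\big(k(|x|^N-r^N)\big)\ \omega(x/|x|).
\]
Its support has measure $O(k^{-1})$, and $|D^j\psi_k|\le Ck^{j-1}$ for $j\le2$. By interpolation between $L^2$ and $H^2$, $\|\Ds\psi_k\|_2\le Ck^{2s-3/2}$. Outside $K$ we have $|\Ds\psi_k|\le C\|\psi_k\|_1\le Ck^{-2}$.

We test the equation for $u_k$ with $\partial_\vartheta\psi_k$. Since $\partial_\vartheta$ commutes with $\Ds$,
\begin{equation}\label{test}
-\int\partial_\vartheta u_k\,\Ds\psi_k\,dx=\tau\int|\nabla u_k|\,\partial_\vartheta\psi_k\,dx+\delta\int_{E_k}\partial_\vartheta\psi_k\,dx .
\end{equation}
The rotation $\vartheta\mapsto\vartheta+\pi/k$ changes the sign of $\partial_\vartheta\psi_k$. By the $C^{1,\beta}$ bound, the first term on the right is therefore $O(k^{-1-\beta})$.

In the last term we use polar coordinates and the variable $t=k(|x|^N-r^N)$. The mean value in $\vartheta$ of $\cos(k\vartheta)\one_{\{\cos k\vartheta>t\}}$ is $\pi^{-1}\sqrt{1-t^2}$. So this term equals $c_1k^{-1}$, with $c_1>0$ independent of $k$. For large $k$, \eqref{test} yields
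\[
\tfrac12c_1k^{-1}\le Ck^{2s-\frac32}\|\partial_\vartheta u_k\|_{L^2(K)}+Ck^{-2},
\]
and \eqref{osc} follows.

From \eqref{gain} and \eqref{osc} we get $\int_\Omega(u_k-v)\,dx\ge ck^{1-4s}-Ck^{-2}$. Since $s<\frac34$, this is positive for large $k$.
\end{proof}

\section{The stationary Fokker--Planck equation.}\label{s6}

We say that a probability measure $\mu$ on $\R^N$ is \emph{stationary} if there is a Borel vector field $b$ with $|b|\le\tau$ such that
\begin{equation}\label{FP}
\int\big(\Ds\varphi-b\cdot\nabla\varphi\big)\,d\mu=0\qquad\text{for all }\varphi\in C_0^\infty(\R^N).
\end{equation}
The best possible concentration of such measures is described by
\[
\Theta(m)=\inf\big\{\mu(\R^N\setminus E):\ \mu\text{ stationary},\ |E|\le m\big\}.
\]
If symmetrization were valid here, it would be enough to consider balls in this infimum. In fact balls give the wrong power of $m$.

\begin{Theorem}\label{main3}
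Let $N\ge2$, $s\in(\frac12,1)$, $\tau>0$ and $0<\kappa<\kappa_*$. There is $c>0$ such that, for all large $m$, the following holds.
\begin{enumerate}
\item $\mu(\R^N\setminus B)\ge cm^{-(2s-1)/N}$ for every stationary $\mu$ and every ball $B$ of measure $m$.
\item $cm^{-2s/N}\le\Theta(m)\le m^{-\kappa}$.
\end{enumerate}
In particular, if $2s\ge\frac N{N-1}$, then $\Theta(m)=m^{-2s/N+o(1)}$ as $m\to\infty$.
\end{Theorem}

\begin{proof}
\textsc{Proof of (1).} By translation we may assume $B=B_r$. Taking in \eqref{FP} the function $\chi_r$ of Lemma \ref{cut}, we find $c_0r^{1-2s}\mu(B_r)\le\frac12\mu(\R^N\setminus B_r)$. Hence $\mu(\R^N\setminus B_r)\ge c_0r^{1-2s}$.

\textsc{Upper bound in (2).} Let $f$ and $\phi$ be as in Proposition \ref{barrier}. Let $\mathcal K$ be the set of pairs $(\mu,J)$, where $\mu$ is a nonnegative measure of mass at most $1$ and $J$ is a vector measure with $|J|\le\tau\mu$. This set is convex and weak-$*$ compact. For $\varphi\in C_0^\infty(\R^N)$ put
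\[
I(\mu,J;\varphi)=\int(f-\Ds\varphi)\,d\mu+\int\nabla\varphi\cdot dJ .
\]
This expression is affine in $\varphi$, and it is linear and weak-$*$ continuous in $(\mu,J)$.

Given $\varphi$, let $y$ be a global minimum point of $\varphi+\phi$, and choose $\nu$ with $\phi_\nu(y)=\phi(y)$. Applying (M) to $-\varphi-\phi_\nu$, and then \eqref{bar}, we obtain
\[
f(y)-\Ds\varphi(y)+\tau|\nabla\varphi(y)|\ge f(y)+\Ds\phi_\nu(y)+\tau|\nabla\phi_\nu(y)|\ge1-m^{-\kappa}.
\]
With $\mu=\delta_y$ and a suitable $J$, this shows that $\max_{\mathcal K}I(\,\cdot\,;\varphi)\ge1-m^{-\kappa}$.

By the minimax theorem \cite{F}, a single pair $(\mu,b\mu)\in\mathcal K$ satisfies $I\ge1-m^{-\kappa}$ for all $\varphi$. As $I$ is affine in $\varphi$, this forces \eqref{FP} and $\int f\,d\mu\ge1-m^{-\kappa}$. Dividing $\mu$ by its mass, we get a stationary measure that gives mass at least $1-m^{-\kappa}$ to $\supp f$.

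\textsc{Lower bound in (2).} Let $p_t$ be the fractional heat kernel. It satisfies
\[
p_t(x)\ge c\min\{t^{-N/2s},t|x|^{-N-2s}\},\qquad|\nabla p_t|\le C_1t^{-1/2s}p_t,
\]
see \cite{BJ1}. Let $\mu$ be stationary, and write $\mu_t=p_t*\mu$ and $\mu_0=\mu$. Taking Fourier transforms in \eqref{FP}, we obtain $\mu=\mu_t-\int_0^t\nabla p_\rho*(b\mu)\,d\rho$. Therefore, as measures,
\begin{equation}\label{duh}
|\mu-\mu_t|\le C_1\tau\int_0^t\rho^{-1/2s}\mu_\rho\,d\rho .
\end{equation}
Fix $t$ such that $C_1\tau\int_0^t\rho^{-1/2s}d\rho=\frac14$. For $0\le t'\le t$, write \eqref{duh} at time $t-t'$ and convolve it with $p_{t'}$. This gives
\[
\mu_{t'}\le\mu_t+C_1\tau\int_0^{t-t'}\rho^{-1/2s}\mu_{t'+\rho}\,d\rho .
\]
We iterate this inequality. The remainder after $n$ steps has mass at most $4^{-n}$, so $\mu_{t'}\le\frac43\mu_t$. Inserting this bound in \eqref{duh}, we find $\mu\ge\frac23\mu_t$. Finally, $p_t$ is radially decreasing. So if $|E|\le m=|B_r|$,
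\[
\mu(\R^N\setminus E)\ge\frac23\int_{|x|>r}p_t\,dx\ge cm^{-2s/N}.\qedhere
\]
\end{proof}

\section{Some open problems.}

The results above show that \eqref{conc} is false in general for every $N\ge2$ and $s\in(\frac12,1)$. They do not answer the following questions.
\begin{enumerate}
\item Does \eqref{conc} hold when $s\ge\frac34$ and $\tau|\Omega|^{(2s-1)/N}$ is small?
\item Is the exponent $\kappa_*=2s-1$ optimal in Theorem \ref{main3} when $2s<\frac N{N-1}$?
\item Corollary \ref{eigen} uses a nonconstant weight. For the weight $1$, does the ball with a radial drift minimize the principal eigenvalue among domains of given measure and drifts with $|b|\le\tau$?
\item Both of our constructions need $N\ge2$. Does \eqref{conc} hold on the line?
\end{enumerate}

\end{document}
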